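\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Compactifications of Minkowski polynomials]{Log Calabi--Yau compactifications of Minkowski polynomials: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Przyjalkowski's theorem that Minkowski Laurent polynomials in three variables have log Calabi--Yau compactifications. After at most twelve blow ups of points on a toric threefold, the base locus of the pencil can be removed by induction on the number of its curves, counted with multiplicities.
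\end{abstract}

\maketitle

\section{Introduction}

Mirror Symmetry assigns to a Fano variety a Landau--Ginzburg model, which is expected to be a one-parameter family of Calabi--Yau varieties. In practice one usually finds only a torus chart of this model, that is, a Laurent polynomial. For this reason the definition of a \emph{toric Landau--Ginzburg model} in~\cite{Prz13} includes the Calabi--Yau condition: the family of level sets of the polynomial must have a fiberwise compactification with smooth total space and trivial canonical class.

For smooth Fano threefolds with very ample anticanonical class, polynomials with the right periods are found among the \emph{Minkowski} ones, see~\cite{ACGK12} and~\cite{CCGK16}. Przyjalkowski established the Calabi--Yau condition for them in the following stronger form~\cite[Theorem 1]{Prz17}. Our goal is to give a simpler proof of it.

\begin{theorem}[Theorem~\ref{theorem:main}]
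Let $f$ be a Minkowski Laurent polynomial in three variables. Then $f$ has a log Calabi--Yau compactification.
\end{theorem}

The proof in~\cite{Prz17} regards $f$ as an anticanonical pencil on a smooth toric threefold. It shows that the base curves are smooth by means of the anticanonical embedding and Veronese and Segre maps, and then blows these curves up one after another. The later treatments in~\cite[\S5.2]{Prz18}, \cite[Proposition 3.6]{DHKOP23}, and~\cite[\S4]{Lu24} also proceed by blowing up base curves. The delicate point is that such a blow up can enlarge the base locus (see Example~\ref{example:quartic}) and can make components of the member over infinity singular. One therefore has to control the new base curves and to explain why the process stops. For the latter, \cite[Proposition 26]{Prz17} invokes, without details, the facts that the threefold and the pencil form a canonical pair and that this forces termination.

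We avoid these questions by first blowing up the points at which all members of the pencil are singular. Such a point lies on a double curve of the boundary divisor, and blowing it up lowers the degree of the pencil on that curve by two, so this stage is finite. From then on the blow up of a base curve simply subtracts that curve from the base locus, and nothing new appears. The argument needs no singularities of pairs and no information on the singularities of a general member. We also replace the projective embeddings by the observation that each base curve is mapped isomorphically onto~$\PP^1$ by a monomial.

The toric threefold we start with is the one of~\cite{Ba94} and~\cite{Prz17}, and the plan of blowing up smooth base curves on it is Przyjalkowski's. For pencils with a smooth member, base curves are blown up one at a time in~\cite[\S7]{CHNP13}. The order ``points first, then curves'' is used by Cheltsov and Przyjalkowski~\cite[\S1.9]{CP18} for particular pencils of quartics, in order to count components of fibers. There it rests on the general member having du Val singularities, and the resulting base curves are found case by case. What we add is that on the toric threefold this procedure is controlled by the normal crossing boundary alone, which turns it into a uniform proof.

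\medskip

Section~\ref{section:preliminaries} contains the toric construction and the definitions. In Section~\ref{section:main} we prove the theorem, and then discuss the fiber over infinity and an example.

\medskip

{\bf Notation and conventions.}
We work over $\CC$. For $a\in\ZZ^3$ we write $x^a=x_1^{a_1}x_2^{a_2}x_3^{a_3}$. If $Q$ is a face of the Newton polytope of a Laurent polynomial $f$, then $f|_Q$ is the sum of the terms of $f$ with exponents in $Q$. An effective divisor is \emph{singular} at a point if its multiplicity there is at least two; in particular, it is singular along its multiple components. Irreducible components of schemes are taken with the reduced structure.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{Toric geometry}
We use only the basic description of smooth toric varieties, see~\cite{Fu93}. The boundary $D$ of a smooth complete toric threefold is an anticanonical divisor with simple normal crossings. Its components $D_v$ are smooth toric surfaces indexed by the primitive generators $v$ of the rays of the fan. The monomial $x^a$ has order $\langle v,a\rangle$ along $D_v$, and the monomials of order zero are the characters of the open orbit $O_v\subset D_v$. Every orbit closure contains a torus fixed point.

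An integral polytope $\Delta\subset\RR^3$ with the origin in its interior is \emph{reflexive} if the dual polytope
$$
\nabla=\{v\in\RR^3\mid \langle v,a\rangle\geq -1\text{ for all }a\in\Delta\}
$$
is integral. A point $v\in\partial\nabla$ determines the face $Q_v=\{a\in\Delta\mid\langle v,a\rangle=-1\}$ of $\Delta$. The next lemma is standard.

\begin{lemma}[{cf.~\cite{Ba94}, \cite[\S2.1]{Prz17}}]
\label{lemma:toric}
Let $f$ be a Laurent polynomial with reflexive Newton polytope $\Delta\subset\RR^3$. There is a smooth complete toric threefold $W$, whose rays are generated by the integral points of $\partial\nabla$, such that
$$
\Div f=S-D,
$$
where $D$ is the boundary and $S$ is an effective divisor containing no torus fixed point. The intersection $S\cap O_v$ is given by $x^{-a}f|_{Q_v}=0$, for any integral point $a\in Q_v$.
\end{lemma}

\begin{proof}
Triangulate the facets of $\nabla$ using all their integral points as vertices, and let the fan of $W$ consist of the cones over this triangulation. A triangle $v_1v_2v_3$ lies in a plane $\langle\,\cdot\,,m\rangle=-1$, where $m$ is a vertex of~$\Delta$. By Pick's formula $v_2-v_1$ and $v_3-v_1$ generate $m^\perp\cap\ZZ^3$, so $v_1,v_2,v_3$ is a basis of $\ZZ^3$. The corresponding chart is thus $\CC^3$, with coordinates $u_i$ such that $x^a=\prod u_i^{\langle v_i,a\rangle}$. In this chart $u_1u_2u_3f$ is a polynomial, and it defines $S$. Its constant term is the coefficient of $f$ at the vertex $m$, which is non-zero.

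Along $O_v$ the divisor $D$ has equation $x^{-a}$, so $S$ has equation $x^{-a}f$. The terms with exponents outside $Q_v$ contribute zero on $O_v$.
\end{proof}

\subsection{Laurent polynomials and their compactifications}
For $n\geq0$, a polygon \emph{of type $A_n$} in a lattice of rank two is a translate of the Newton polygon of
\begin{equation}
\label{equation:An}
t+(1+s)^n,
\end{equation}
where $s,t$ are the monomials corresponding to some basis of the lattice.

\begin{definition}[{see~\cite{ACGK12}, \cite{Prz17}}]
\label{definition:Minkowski}
A Laurent polynomial $f$ in three variables is \emph{Minkowski} if its Newton polytope is reflexive and each facet $Q$ is an admissible Minkowski sum of polygons of types $A_{n_i}$, in such a way that $f|_Q$ is a monomial times the product of the corresponding polynomials~\eqref{equation:An}.
\end{definition}

Here the basis $s,t$ may vary from one factor to another. Admissibility means that the affine lattices generated by the integral points of the summands add up to that of $Q$; we do not use it.

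\begin{definition}[see~\cite{Prz17}]
A \emph{log Calabi--Yau compactification} of $f$ is a smooth complete variety $Z$, containing $(\CC^*)^3$ as an open subset, such that $f$ extends to a morphism $f\colon Z\to\PP^1$ with $f^*(\infty)\sim-K_Z$.
\end{definition}

We give a name to the intermediate stages of the construction. A \emph{model} of $f$ is a triple $(X,S,D)$, where $X$ is a smooth complete threefold containing $(\CC^*)^3$ as an open subset, $S$ and $D$ are effective divisors, $D$ is disjoint from the torus, and
$$
\Div f=S-D,\qquad D\sim-K_X.
$$
Its \emph{base locus} is the scheme $B=S\cap D$. All components of $B$ have positive dimension, since $B$ is locally given by two equations. If $B$ is empty, then $f$ or $1/f$ is regular at each point and $f^*(\infty)=D$, so $X$ is a log Calabi--Yau compactification.

Let $\pi\colon X'\to X$ be the blow up either of a smooth curve in $B$ or of a point at which both $S$ and $D$ are singular, and let $E$ be the exceptional divisor. Then $K_{X'}=\pi^*K_X+kE$, where $k=1$ for a curve and $k=2$ for a point. In both cases the divisors
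$$
S'=\pi^*S-kE,\qquad D'=\pi^*D-kE
$$
are effective, so $(X',S',D')$ is again a model of $f$. We call it the \emph{blow up} of $(X,S,D)$ and denote its base locus by $B'$.

\section{Compactifications of Minkowski polynomials}
\label{section:main}

Consider the following conditions on a model.
\begin{itemize}
\item[(i)] Every irreducible component of $B$ is a smooth curve.
\item[(ii)] The divisor $D$ is reduced and has simple normal crossings, and $S$ contains none of its double curves and triple points.
\item[(iii)] The divisors $S$ and $D$ have no common singular point.
\end{itemize}

\begin{lemma}
\label{lemma:base curves}
If $f$ is Minkowski, then the model $(W,S,D)$ of Lemma~\ref{lemma:toric} satisfies \textup{(i)} and \textup{(ii)}.
\end{lemma}

\begin{proof}
As $S$ contains no fixed point, it contains no orbit closure. This gives (ii), and shows that any component $C$ of $B$ is a curve in some $D_v$ that meets $O_v$.

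Up to a monomial, the equation $x^{-a}f|_{Q_v}$ of $S\cap O_v$ is a product of factors $t-q(s)$, each with its own polynomial $q$ and basis $s,t$ of characters of $O_v$. If $Q_v$ is a facet, this holds by Definition~\ref{definition:Minkowski}. Otherwise the equation involves only one primitive character $t$ and splits into linear factors. So $C\cap O_v$ is a graph $t=q(s)$, and $s$ maps $C$ birationally to~$\PP^1$.

The divisors of zeros and poles of $s$ on $D_v$ are torus invariant and have no common component. Hence they meet only at fixed points, which $C$ avoids. Thus $s\colon C\to\PP^1$ is a birational morphism from a complete curve to a smooth one, so it is an isomorphism.
\end{proof}

\begin{proposition}
\label{proposition:points}
A model satisfying \textup{(i)} and \textup{(ii)} can be transformed by finitely many blow ups of points into a model satisfying \textup{(i)}, \textup{(ii)}, and~\textup{(iii)}.
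\end{proposition}

\begin{proof}
Let $\Gamma$ be the sum of the double curves of $D$. By (ii) the intersection number $S\cdot\Gamma$ is non-negative, and we use induction on it.

Suppose that $S$ and $D$ are both singular at a point $p$, and blow it up. By (ii), the divisor $D$ is given by $yz=0$ in local coordinates at $p$. So $D'$ is the strict transform of $D$, and $D'\cap E$ is a pair of lines in $E\cong\PP^2$. The divisor $D'$ has simple normal crossings, its double curves are the strict transforms of those of $D$, and it has no triple point on $E$. Thus (ii) is preserved. A component of $B'$ is either one of the two lines or the strict transform of a component of $B$, so (i) is preserved too. Finally, $\Gamma$ is smooth at $p$, so its strict transform $\Gamma'$ satisfies
\[
S'\cdot\Gamma'=(\pi^*S-2E)\cdot\Gamma'=S\cdot\Gamma-2.\qedhere
\]
\end{proof}

\begin{proposition}
\label{proposition:curves}
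Let a model satisfy \textup{(i)} and \textup{(iii)}, and let $\sum m_iC_i$ be the cycle of its base locus. Then $\sum m_i$ blow ups of smooth curves transform it into a model with empty base locus.
\end{proposition}

\begin{proof}
Blow up any component $C$ of $B$, and let $p\in C$. By (iii) one of $S$ and $D$ is smooth at $p$. The following computation is symmetric in the two divisors, so assume that it is $D$. Then near $p$ we can write
$$
D=\{z=0\},\qquad C=\{y=z=0\},\qquad S=\{gy+hz=0\},
$$
where $y,z$ are part of a system of local coordinates and $g,h$ are regular functions. The divisor $D'$ lies in the chart $z=yw$ of the blow up, where
$$
D'=\{w=0\},\qquad S'=\{g+hw=0\}.
$$
So over a neighborhood of $p$ the map $\pi$ identifies $D'$ with the smooth surface $D$. On this surface $B$ is the divisor $\{gy=0\}$, and $B'$ is the divisor $\{g=0\}=B-C$.

Since this applies at every $p\in C$, condition (iii) is preserved, and $\pi$ embeds $B'$ into $B$ as a closed subscheme with cycle $\sum m_iC_i-C$. In particular (i) is preserved, and we conclude by induction on $\sum m_i$.
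\end{proof}

\begin{theorem}
\label{theorem:main}
Let $f$ be a Minkowski Laurent polynomial in three variables. Then $f$ has a log Calabi--Yau compactification.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:base curves}, we may apply Proposition~\ref{proposition:points} to the model $(W,S,D)$. Applying Proposition~\ref{proposition:curves} to the result, we get a model with empty base locus. Its underlying threefold $Z$ is a log Calabi--Yau compactification.
\end{proof}

The construction also gives the components of the fiber over infinity.

\begin{corollary}[{cf.~\cite[Corollary 35]{Prz17}}]
The fiber $f^*(\infty)\subset Z$ is the strict transform of the boundary of $W$. In particular it is reduced, and its components correspond to the integral points of $\partial\nabla$.
\end{corollary}

\begin{proof}
We have seen that $D'$ is the strict transform of $D$ at each step of Proposition~\ref{proposition:points}. At the end of that stage, (ii) shows that $D$ is singular at only finitely many points of $B$. This remains true at each step of Proposition~\ref{proposition:curves}, because $B'$ embeds into $B$ and $D'$ is smooth over smooth points of $D$. So $D$ has multiplicity one along every curve that is blown up, and $\pi^*D-E$ is again the strict transform.
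\end{proof}

We do not claim that this fiber has normal crossings. This is not part of the theorem; see~\cite[\S4]{Lu24} for a discussion.

\begin{remark}
On $W$ the curve $\Gamma$ represents $c_2(W)$, so Riemann--Roch gives $S\cdot\Gamma=c_1(W)c_2(W)=24$. Hence at most twelve points are blown up.
\end{remark}

\begin{remark}
The triangulation in Lemma~\ref{lemma:toric} can be chosen so that $W$ is projective, see~\cite[\S2.2]{Ba94}. Then $Z$ is projective as well.
\end{remark}

\begin{example}
\label{example:quartic}
Consider the mirror of the quartic threefold,
$$
f=\frac{(1+x_1+x_2+x_3)^4}{x_1x_2x_3}.
$$
Here $W=\PP^3$, the divisor $D$ is the coordinate tetrahedron, and $S=4H$ for a plane $H$. The base locus consists of four lines of multiplicity $4$. If one of them is blown up immediately, its multiplicity drops to $3$, but three new base curves of multiplicity $3$ appear. So $\sum m_i$ grows from $16$ to $24$.

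Proposition~\ref{proposition:points} instead blows up the six points where $H$ meets the edges of the tetrahedron, and then one infinitely near point on each edge. The base locus now consists of four curves of multiplicity $4$ and twelve curves of multiplicity $2$. Proposition~\ref{proposition:curves} removes them, in any order, in exactly $40$ steps.
\end{example}

\end{document}
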